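\documentclass[11pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\newcommand{\define}[1]{\emph{#1}}
\newcommand{\restrict}{\restriction}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator{\asi}{asi}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\Cay}{Cay}

\begin{document}

\title{The Borodin--Kostochka bound for Baire measurable colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a Borel graph $G$ of degree bounded by $d \geq 17$ with no
$d$-cliques has a Baire measurable $(d-1)$-coloring for every compatible
Polish topology. It also has a $\mu$-measurable $(d-1)$-coloring if it is
$\mu$-hyperfinite, and a Borel one if its asymptotic separation index is at
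most one. This saves a color over the measurable Brooks theorem, which was
previously known to be possible only for sufficiently large $d$. The
statement is false for $d = 8$. The proof reduces the problem to the
recently settled finite case by using two disjoint palettes, and handles
large cliques with a Hall-type theorem for hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a strengthening of Brooks's theorem conjectured by
Borodin and Kostochka~\cite{BK} in 1977. Reed~\cite{R} proved it for $d \geq
10^{14}$. It has now been proved in full in preprints of Wang and of Rabern
and Vlessis, the latter with a formalization in Lean.

\begin{theorem}[Wang~\cite{W}, Rabern--Vlessis~\cite{RV}]\label{thm:BK}
Let $d \geq 9$. A finite graph with degree bounded by $d$ and no clique on
$d$ vertices has a $(d-1)$-coloring.
\end{theorem}

This paper concerns measurable versions of Theorem~\ref{thm:BK}. A Borel
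graph of degree bounded by $d$ has a Borel $(d+1)$-coloring~\cite{KST}, and
by a theorem of Marks~\cite{Ma} it may need that many colors even when it is
acyclic. Conley, Marks, and Tucker-Drob~\cite[Theorem 1.2]{CMT} showed that
Brooks's theorem nevertheless holds off a null or meager set: if $d \geq 3$
and there is no $(d+1)$-clique, then there are $\mu$-measurable and Baire
measurable $d$-colorings.

More is known for large degrees. Using a distributed algorithm of Bamas and
Esperet~\cite{BE}, based on work of Molloy and Reed~\cite{MR},
Bernshteyn~\cite{B} proved that there is a $d_0$ such that for $d \geq d_0$
and $c \leq \sqrt{d + 1/4} - 5/2$, every $(d-c)$-colorable Borel graph of
degree bounded by $d$ has $\mu$-measurable and Baire measurable
$(d-c)$-colorings. Bernshteyn and Weilacher~\cite[Theorem 1.43]{BW} proved a
Borel version for graphs of finite asymptotic separation index. Together
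with Reed's theorem, these results give measurable versions of
Theorem~\ref{thm:BK} for $d \geq d_0$. The constant $d_0$ comes from
asymptotic probabilistic estimates and is not specified.

Our main result brings the degree down to $17$.

\begin{theorem}\label{thm:main}
Suppose that $G$ is a Borel graph on a standard Borel space $X$ with degree
bounded by a finite $d \geq 17$ and with no clique on $d$ vertices.
\begin{enumerate}
\item For every compatible Polish topology on $X$, there is a Baire
measurable $(d-1)$-coloring of $G$.
\item For every Borel probability measure $\mu$ on $X$ such that $G$ is
$\mu$-hyperfinite, there is a $\mu$-measurable $(d-1)$-coloring of $G$.
\end{enumerate}
\end{theorem}

Equivalently, part (1) says that a Borel graph with finite maximum degree
$\Delta$ and clique number $\omega$ has Baire measurable chromatic number at
most $\max\{\omega, \Delta - 1, 16\}$. One would like $8$ in place of $16$,
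and no hyperfiniteness assumption in (2). We prove neither; see
Section~\ref{sec:small}.

Both parts follow from a purely Borel statement. The asymptotic separation
index $\asi(G)$ is recalled in Section~\ref{sec:prelims}.

\begin{theorem}\label{thm:Borel}
Suppose that $G$ is a Borel graph with $\asi(G) \leq 1$, with degree bounded
by a finite $d \geq 17$, and with no clique on $d$ vertices. Then $G$ has a
Borel $(d-1)$-coloring.
\end{theorem}

We use Theorem~\ref{thm:BK} only for $d = 9$, and only through its
statement. The difficulty is that it says nothing about extending partial
colorings, so colorings of finite pieces cannot simply be patched together.
Following an idea of Conley and Miller~\cite{CM}, we give adjacent pieces
different palettes. This would normally double the number of colors. We
avoid the loss by letting vertices with many neighbors in their own piece
use the other palette, in the spirit of Lov\'asz's partition
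theorem~\cite{L}. This settles the case of degree $17$ with no $9$-cliques
(Section~\ref{sec:palettes}). Most of the work goes into dividing the large
cliques between the two palettes without joining the finite pieces to one
another.

\section{Preliminaries}\label{sec:prelims}

Our terminology follows \cite{CMT}, and all colorings are proper. Every
Borel graph of bounded degree has a Borel coloring with finitely many
colors~\cite[Proposition 4.6]{KST}. By a \define{sweep} we mean a procedure
that visits the classes of such a coloring in order, treating all vertices
of one class simultaneously. For example, a sweep extends any Borel
independent set to a Borel maximal independent set. Whenever we make a
choice among finitely many options for each member of a Borel family of
finite sets, we make it in a Borel way by Lusin--Novikov uniformization.

Let $G$ be a locally finite Borel graph on $X$. The \define{$R$-components}
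of a set $U \subset X$ are the components of the graph on $U$ that joins
points at $G$-distance at most $R$. We write $\asi(G) \leq 1$ if for every
$R$ there is a Borel partition $X = U_0 \sqcup U_1$ such that all
$R$-components of $U_0$ and of $U_1$ are finite~\cite{CJMST}. This property
passes to Borel induced subgraphs. We call $G$ \define{$\mu$-hyperfinite} if
its connectedness relation is hyperfinite on a $\mu$-conull $G$-invariant
Borel set.

\begin{theorem}[{see \cite[Theorem 4.8]{CJMST} and \cite[\S 2.1]{We}}]
\label{thm:asi}
Let $G$ be a locally finite Borel graph on $X$. For every compatible Polish
topology there is a comeager $G$-invariant Borel set $Y$ with $\asi(G
\restrict Y) \leq 1$. If $G$ is $\mu$-hyperfinite, then there is also a
$\mu$-conull $G$-invariant Borel set $Y$ with $\asi(G \restrict Y) \leq 1$.
\end{theorem}

We need two standard consequences of Euler's theorem. Every finite
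multigraph has an orientation in which the in-degree and out-degree of each
vertex differ by at most $1$. Its edges can also be divided into two classes
so that the two degrees of each vertex differ by at most $2$.

Finally, let $\mathcal{F}$ be a finite family of nonempty finite sets. Its
\define{fractional width} $w^*(\mathcal{F})$ is the minimum of $\sum_F f(F)$
over all $f \colon \mathcal{F} \to [0,\infty)$ such that $\sum_F f(F) |E
\cap F| \geq 1$ for every $E \in \mathcal{F}$.

\begin{theorem}[Aharoni--Berger--Meshulam~\cite{ABM}]\label{thm:ABM}
Let $\mathcal{F}_1, \ldots, \mathcal{F}_m$ be finite families of nonempty
finite sets. If $w^*(\bigcup_{i \in I} \mathcal{F}_i) > |I| - 1$ for every
nonempty $I \subset \{1, \ldots, m\}$, then there are pairwise disjoint sets
$E_i \in \mathcal{F}_i$ for $1 \leq i \leq m$.
\end{theorem}

We bound $w^*$ by duality. Given weights $g \colon \mathcal{F} \to
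[0,\infty)$, the \define{load} of a point is the total weight of the sets
containing it, and the \define{cost} of a set is the sum of the loads of its
points. If every member of $\mathcal{F}$ has cost at most $1$, then for an
optimal $f$ we have
\begin{equation}\label{eq:dual}
\sum_E g(E) \leq \sum_{E,F} g(E) f(F) |E \cap F| \leq \sum_F f(F) =
w^*(\mathcal{F}).
\end{equation}

\section{Coloring with two palettes}\label{sec:palettes}

For a set $S$ of vertices, put $S^{(0)} = S$ and
\[
S^{(t+1)} = \{x \in S^{(t)} : x \text{ has at least $8$ neighbors in }
S^{(t)}\}.
\]
We call the passage from $S^{(t)}$ to $S^{(t+1)}$ a round of
\define{peeling}. Note that $T \subset S$ implies $T^{(t)} \subset S^{(t)}$.

\begin{proposition}\label{prop:palettes}
Suppose that $G$ is a Borel graph on $X$ with degree bounded by $17$, and
$X = S_0 \sqcup S_1$ is a Borel partition. Suppose that for each $i$, the
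set $S_i$ contains no $9$-clique and $G \restrict S_i^{(t)}$ has finite
components for some $t$. Then $G$ has a Borel $16$-coloring.
\end{proposition}

\begin{proof}
Perform a sweep in which a vertex of $S_i$ is \define{evicted} if it has at
least $10$ neighbors in $S_i$ that have not yet been evicted. Let $T_i$ be
what is left of $S_i$. Then $G \restrict T_i$ has degree bounded by $9$.

Fix disjoint palettes $A_0$ and $A_1$ of eight colors each. The components
of $G \restrict T_i^{(t)}$ are finite, so Theorem~\ref{thm:BK} gives a Borel
coloring of $T_i^{(t)}$ from $A_i$. Extend it greedily to $T_i^{(t-1)},
\ldots, T_i^{(0)}$, with one sweep for each. This is possible because a
vertex of $T_i^{(s)} \setminus T_i^{(s+1)}$ has at most $7$ neighbors in
$T_i^{(s)}$.

Now visit the evicted vertices in the order of their eviction. A vertex
evicted from $S_i$ has at least $10$ neighbors which either lie in $T_i$ or
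were evicted later. Each of these has a color from $A_i$ or is still
uncolored. There are at most $7$ other neighbors, so we can give the vertex
a color from $A_{1-i}$.
\end{proof}

\section{Large cliques}\label{sec:cliques}

We first remove two configurations, each on seven vertices.
\begin{itemize}
\item[(A)] A $6$-clique and a vertex $h$ adjacent to exactly four of its
members.
\item[(B)] A triangle completely joined to an induced $4$-cycle. Here $h$
denotes any vertex of the cycle.
\end{itemize}
Call a graph \define{reduced} if it contains neither as an induced subgraph.
Such reductions, and the description of cliques that they lead to, are
familiar in the finite setting; compare \cite{CR} and \cite[Lemmas 2.1 and
2.9]{W}. We include proofs since we need versions that use only local
recoloring.

\begin{lemma}\label{lem:lists}
Let $J$ be one of these configurations, with lists satisfying $|\ell(x)|
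\geq \deg_J(x) - 1$. If $J - h$ has a coloring from these lists, then so
does $J$.
\end{lemma}

\begin{proof}
For (A), write the clique as $U \cup \{v, v'\}$, where $U$ is the
neighborhood of $h$. The lists have size at least $5$ on $U$, at least $4$
at $v$ and $v'$, and at least $3$ at $h$. Suppose that the clique is
colorable but $J$ is not. Then $\ell(h) \subset \bigcup_{u \in U} \ell(u)$.
If $\ell(h)$ were disjoint from both $\ell(v)$ and $\ell(v')$, the seven
lists would satisfy Hall's condition. So we may assume that $h$ and $v$ can
be given a common color. After removing this color, Hall's condition must
fail on $U \cup \{v'\}$, and it can fail only for the whole set. Hence the
lists on $U$ all equal one $5$-element set $T$, and $\ell(v') \subset T$.
Since $\ell(h) \subset T$, the lists of $h$ and $v'$ also meet, and the same
argument gives $\ell(v) \subset T$. But then the $6$-clique is not
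colorable.

For (B), the lists have size at least $5$ on the triangle and $4$ on the
cycle. It suffices to color the cycle so that each list on the triangle
loses at most two colors. We may assume that some set $Z$ of vertices
violates Hall's condition. Then $|Z| \geq 5$, so $Z$ meets the triangle, and
so $|Z| \geq 6$. If $Z$ contains the cycle, then each pair of opposite
vertices has at least two common colors, and we color the cycle with two
colors. Otherwise $Z$ omits just one vertex $y$, on the cycle, and its lists
lie in a $5$-element set $T$. Color $y$ and its opposite using only one
color of $T$: use a common color if $\ell(y) \subset T$, and otherwise color
$y$ outside $T$. Then give the other pair a different common color.
\end{proof}

\begin{lemma}\label{lem:reduce}
Suppose that $G$ is a Borel graph on $X$ with degree bounded by $d$. There
is a Borel set $Y$ such that $G \restrict Y$ is reduced, and such that $G$
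has a Borel $(d-1)$-coloring if $G \restrict Y$ does.
\end{lemma}

\begin{proof}
By coloring the fifth power of $G$, partition $X$ into Borel sets $D_1,
\ldots, D_N$ in each of which distinct points have distance at least $6$.
Let $Y_0 = X$. Obtain $Y_j$ from $Y_{j-1}$ by deleting every point of $D_j$
that is the vertex $h$ of a configuration in $G \restrict Y_{j-1}$. Then $Y
= Y_N$ induces a reduced graph.

Suppose that $G \restrict Y_j$ has a Borel $(d-1)$-coloring. Choose a
witnessing configuration $J$ for each point of $Y_{j-1} \setminus Y_j$.
These have diameter $2$, so they are pairwise disjoint and nonadjacent. At
least $\deg_J(x) - 1$ colors are missing from the neighbors of $x \in J$
outside $J$. Applying Lemma~\ref{lem:lists} to every $J$ gives a Borel
$(d-1)$-coloring of $G \restrict Y_{j-1}$.
\end{proof}

A \define{large clique} is a maximal clique with at least $9$ vertices. The
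\define{cluster} of a large clique $Q$ consists of $Q$ and all vertices with
at least four neighbors in $Q$.

\begin{lemma}\label{lem:clusters}
Let $K$ be the cluster of a large clique $Q$ in a reduced graph of bounded
degree. Either $K = Q$, or $K$ consists of a clique $C$ completely joined to
an independent set $T$ with $|T| \geq 2$. In the second case the sets $C
\cup \{t\}$ for $t \in T$ are large cliques with cluster $K$, and $Q$ is one
of them. Large cliques with different clusters share at most three vertices.
\end{lemma}

\begin{proof}
By maximality and (A), each vertex of $K \setminus Q$ is nonadjacent to
exactly one member of $Q$. Suppose that $h, h' \in K \setminus Q$ miss
different members $a, a'$ respectively. If $h$ and $h'$ are adjacent, we
obtain (B). If not, $h'$ misses two members of the clique $(Q \setminus
\{a\}) \cup \{h\}$, and we obtain (A).

So if $K \neq Q$, all vertices of $K \setminus Q$ miss the same $a \in Q$.
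Put $C = Q \setminus \{a\}$. Then $T = K \setminus C$ is the set of common
neighbors of $C$. It is independent, since for adjacent $h, h' \in T$ the
vertex $a$ would miss two members of the clique $C \cup \{h,h'\}$. Thus each
$C \cup \{t\}$ is a large clique. Any other member of $T$ misses just $t$ in
this clique, so the same reasoning applied to $C \cup \{t\}$ returns the
same $C$ and $T$. Finally, a large clique sharing four vertices with $Q$
lies in $K$, and so it is one of those already described.
\end{proof}

We call $C$ the \define{core} of $K$ and the members of $T$ its
\define{tips}. When $K = Q$, the core is $Q$ and there are no tips. Put
$p(K) = |Q| - 8$. To avoid $9$-cliques on both sides of a partition, we must
place at least $p(K)$ vertices of $Q$ on each side. The next lemma chooses
the vertices for one side so that they can be peeled away in boundedly many
rounds. It is the main step of the proof.

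\begin{lemma}\label{lem:select}
There is a constant $L$ with the following property. Let $H$ be a finite
graph whose vertices are partitioned into cliques, called blocks. Suppose
that each block $O$ is given integers $1 \leq q \leq 8$ and $0 \leq \delta
\leq 2$ such that every vertex of $O$ has at most $e = 8 - q + \delta$
neighbors outside $O$, and $|O| \geq n$, where
\[
n = \begin{cases}
q + 6 & \text{if $\delta = 2$ and $q \leq 2$,}\\
q + 4\delta & \text{otherwise.}
\end{cases}
\]
Then there is a set $P$ containing exactly $q$ vertices of each block such
that $P^{(L)} = \emptyset$.
\end{lemma}

\begin{proof}
The letters $q, \delta, e, n$ always refer to the block under discussion.
Any $q$ vertices chosen from a block with $\delta = 0$ disappear in the
first round. At the price of one round, we may therefore delete these
blocks. Discard vertices so that $|O| = n$ for each remaining block. Then
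attach new leaves, belonging to no block, so that each vertex of $O$ has
exactly $e$ neighbors outside $O$. Note that $e \geq \delta$.

Put $w = \delta/(ne)$. When $\delta = 2$, the values of $ne$ for $q = 1,
\ldots, 8$ are
\[
63,\ 64,\ 77,\ 72,\ 65,\ 56,\ 45,\ 32,
\]
so $w \leq 1/16$. There are boundedly many possible values of $w$, and each
block is adjacent to boundedly many others. We can therefore arrange the
blocks in a bounded number of levels so that adjacent blocks have different
levels and $w$ is nondecreasing with the level. Direct each edge between
blocks toward the higher level, and each new edge toward its leaf. Edges
inside blocks are not directed. We will peel the blocks from the lowest
level upward.

Call a vertex \define{exposed} if it has positive in-degree. Let $h$ be the
number of exposed vertices in a block, and call the block \define{crowded}
if $h > 4\delta$. A crowded block with $\delta = 2$ has $n \geq 11$. Create
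disjoint sets of \define{tokens} as follows.
\begin{itemize}
\item An unexposed vertex has one token.
\item An exposed vertex has six tokens if it lies in a crowded block, and
two otherwise.
\item A crowded block has $\min\{4\delta, h - \delta\}$ tokens of its own.
\end{itemize}

For $1 \leq t \leq \delta$, a \define{$t$-plan} for a block $O$ consists of
a \define{root} $x \in O$, a set of $\max\{0, t - \indeg(x)\}$ out-neighbors
of $x$, said to be \define{marked}, and a set of tokens. This set consists
of all tokens of $x$, one token of each marked vertex, and, for each marked
vertex in a crowded block, one token of that block. Two marked vertices in
the same crowded block must take different tokens of it.

A block \define{requests} a $2$-plan if $\delta = 2$. It requests a $1$-plan
if it is not crowded and $q \geq \delta$. Thus a block may make two
requests.

\begin{claim}
All requests can be met by plans with pairwise disjoint sets of tokens.
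\end{claim}

\begin{proof}[Proof of the claim]
Fix a nonempty set $I$ of requests. By Theorem~\ref{thm:ABM} and
\eqref{eq:dual}, it suffices to put total weight $|I|$ on plans for requests
in $I$ so that the tokens of any plan cost at most $1$.

Let $\tau$ be the number of requests in $I$ made by a given block. If $\tau
\geq 1$, let $t$ be least such that its request for a $t$-plan is in $I$.
Then $\tau t \leq \delta$. Distribute weight $\tau$ over its $t$-plans by
choosing the root, then the marked vertices, and then the tokens uniformly
at random.

The weight with which a given vertex of the block is a root is $\alpha =
\tau/n$. We always have $\alpha \leq 1/4$, and $\alpha \leq 1/11$ in a
crowded block. The weight with which $x$ is the root and marks a given
out-neighbor is at most $w$. Indeed, it is at most $\tau t/(ne)$ if $x$ is
unexposed, it is $1/(n(e-1)) \leq 2/(ne)$ if $\indeg(x) = 1$ and $t = 2$,
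and it is zero otherwise. Since $w$ is nondecreasing along directed edges,
the total weight with which a vertex $y$ of a block is marked satisfies
\[
\beta(y) \leq \indeg(y)\, w \leq \delta/n,
\]
where the parameters are now those of the block of $y$.

We check that the tokens taken for one marked vertex $y$ cost at most $3/8$.
If $y$ is a leaf, the cost is at most half the value of $w$ at its neighbor,
which is less than $3/8$. If the block of $y$ is not crowded, the cost is
$\alpha + \beta(y)/2 \leq (\tau + \delta/2)/n$. This is at most $3/10$ when
$\delta = 1$, at most $2/7$ when $\delta = 2$ and $q = 1$, and at most $3/8$
otherwise. Suppose that the block is crowded. A token of $y$ has load at
most $1/30$ when $\delta = 1$, and at most $1/11 + 2/66 < 1/8$ when $\delta
= 2$. A token of the block has load at most
\[
\frac{h\delta}{n \min\{4\delta, h - \delta\}} \leq \frac14.
\]
Here the minimum is $4\delta$ unless $\delta = 2$ and $h = 9$, in which case
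the left side is at most $18/77$. So the cost is again at most $3/8$.

Now consider a plan with root $x$. If $x$ is unexposed, the plan costs at
most $1/4 + 2 \cdot 3/8 = 1$. If $x$ is exposed, its own tokens cost at most
$6/11 + \beta(x)$. When the plan marks no vertex, it therefore costs at most
$6/11 + 2/7 < 1$. Otherwise it marks exactly one, with $\delta = 2$ and
$\indeg(x) = 1$, and it costs at most $6/11 + 1/16 + 3/8 < 1$.
\end{proof}

Fix such plans, and call a vertex marked if any of them marks it. The roots
are distinct and unmarked. Every block has at least $q$ unmarked vertices:
if $n = q + 4\delta$ then at most $4\delta$ of its vertices are marked, and
otherwise it contains $q$ roots.

Write $x_t$ for the root of the $t$-plan of a block. A crowded block has no
$1$-plan, but it has at least $\delta$ unmarked exposed vertices. We let
$x_1$ be one of them, different from $x_2$ if $\delta = 2$. In every case
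$x_t$ has at least $t$ neighbors outside its block which are marked or lie
on a lower level. Form $P$ by taking $q$ unmarked vertices from each block,
including those $x_t$ that are defined.

Consider a block once all lower levels of $P$ have been peeled. The vertex
$x_\delta$ has at most $(q-1) + (e - \delta) = 7$ remaining neighbors, so it
is gone after one more round. If $\delta = 2$ and $q \geq 2$, then $x_1$ now
has at most $(q-2) + (e-1) = 7$ remaining neighbors. After that, every other
chosen vertex has at most $(q - 1 - \delta) + e = 7$. Hence three rounds
suffice for each level.
\end{proof}

\section{A proof of the Borel Borodin--Kostochka theorem}

We now construct the partition required by Proposition~\ref{prop:palettes}.

\begin{proposition}\label{prop:partition}
Suppose that $G$ is a reduced Borel graph on $X$ with $\asi(G) \leq 1$, with
degree bounded by $17$, and with no $17$-clique. Then there is a Borel
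partition $X = S_0 \sqcup S_1$ such that each $S_i$ contains no $9$-clique
and each $G \restrict S_i^{(L+1)}$ has finite components.
\end{proposition}

\begin{proof}
Each cluster $K$ has diameter at most $2$, and $1 \leq p(K) \leq 8$. The
degree bound has three further consequences.
\begin{enumerate}
\item[(i)] No vertex lies in three clusters.
\item[(ii)] If $K$ meets another cluster, then $p(K) \leq 4$.
\item[(iii)] If the core of $K$ meets another core in exactly one vertex,
then $p(K) \leq 2$.
\end{enumerate}
For (i), such a vertex would have at least $3 \cdot 8 - 3 \cdot 2 = 18$
neighbors by Lemma~\ref{lem:clusters}. If a large clique $Q$ of $K$ meets a
large clique $Q'$ of another cluster, then $|Q \cup Q'| \leq 18$, so $p(K)
\leq |Q \cap Q'| + 1$. This gives (ii). It also gives (iii), since we can
arrange that $Q \cap Q'$ is the intersection of the cores. Indeed, a clique
contains at most one tip of any cluster, so we can choose $Q'$ with no tip
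in the core of $K$, and then $Q$ with no tip in $Q'$.

Let $R = 2L + 5$, and let $X = U_0 \sqcup U_1$ be a Borel partition with
finite $R$-components. The \define{home side} of a cluster is the $i$ such
that its least vertex, in a fixed Borel linear order, lies in $U_i$. Its
\define{away side} is $1-i$. The cluster is \define{inner} if it is
contained in $U_i$.

We begin by assigning sides to certain vertices that lie in two cores. From
each intersection of two cores having size $2$ or $3$, put one vertex on
side $0$ and one on side $1$. Next, regard the intersections of size $1$ as
the edges of a graph on the cores. The edges lying in $U_0$ form a graph
with finite components, as do those lying in $U_1$. In each of these two
graphs, divide the edges between the sides so that the two degrees of every
core differ by at most $2$. Call the vertices assigned so far
\define{fixed}.

Let $K$ be a cluster with core $C$, and write $p = p(K)$. Let $a$ and $b$ be
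the numbers of fixed vertices of $C$ on its away and home sides. Let $j \leq
\min\{a,b\}$ be the number of other cores meeting $C$ in at least two
vertices. Then $|a - b| \leq 4$, and $|a - b| \leq 2$ if $K$ is inner.
Moreover, $a \neq b$ implies $p \leq 2$ by (iii). The set $O(K)$ of vertices
of $C$ lying in no other core satisfies
\begin{equation}\label{eq:private}
|O(K)| \geq |C| - a - b - j \geq p + 7 - a - b - j.
\end{equation}
If $K$ meets another cluster, it follows that
\begin{equation}\label{eq:room}
|O(K)| \geq \max\{0, p-a\} + \max\{0, p-b\}.
\end{equation}
Indeed, if $a, b < p$ then $p + j \leq 7$ by (ii). If exactly one of $a, b$
is less than $p$, then $p \leq 2$, so $j \leq 1$ and $\max\{a,b\} \leq 5$.
In both cases \eqref{eq:private} implies \eqref{eq:room}, and the remaining
case is trivial.

Put $q = \max\{0, p - a\}$, so that $|O(K)| \geq q$ for every cluster. We
next choose a $q$-element set $P(K) \subset O(K)$. If $K$ is not inner,
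choose it arbitrarily. For the inner clusters with $q \geq 1$, let $H$ be
the graph induced by $G$ on the union of their sets $O(K)$, with all edges
between $O(K)$ and the tips of $K$ removed. The sets $O(K)$ are disjoint
cliques of $H$. A vertex of $O(K)$ has at most $18 - |K|$ neighbors in $H$
outside $O(K)$, so we put
\[
\delta = \max\{0, q + 10 - |K|\}.
\]
Now $|K| = p + 8$ if $K$ has no tips, and $|K| \geq p + 9$ otherwise. Hence
$\delta \leq 2$, and \eqref{eq:private} gives the following bounds.
\begin{itemize}
\item If $\delta = 2$, then $a = 0$ and there are no tips. So $|O(K)| \geq q
+ 8 - b$, where $b \leq 2$, and $b = 0$ unless $q \leq 2$.
\item If $\delta = 1$ and $a = 0$, then $|O(K)| \geq q + 5$.
\item If $\delta = 1$ and $a > 0$, then $a = 1$ and there are no tips. So
$|O(K)| \geq (p + 8) - 1 - 3 - 1 = q + 4$.
\end{itemize}
Thus Lemma~\ref{lem:select} applies to the part of $H$ in each $R$-component
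of $U_0$ or $U_1$, and we use it to choose these sets $P(K)$.

For each cluster $K$, put $P(K)$ on its away side. Put the rest of $O(K)$,
and the tips of $K$ lying in no other cluster, on its home side. Put every
vertex of $U_i$ that is still unassigned on side $i$.

Each large clique of $K$ now has at least $p$ vertices on each side. This
follows from \eqref{eq:room} if $K$ meets another cluster. Otherwise the
clique has $p$ vertices on the away side and $8 \geq p$ on the home side. So
neither side contains a $9$-clique. Finally, perform one sweep in which a
vertex of $U_i$ on side $1-i$ is moved to side $i$ unless this would create
a $9$-clique there. Vertices moved simultaneously are nonadjacent, so the
resulting sides $S_0$ and $S_1$ contain no $9$-cliques.

It remains to analyze peeling. Fix $i$, and let the \define{depth} of a
vertex be its distance from $U_{1-i}$. Every cluster containing a vertex of
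depth greater than $2$ is inner with home side $i$.

\begin{claim}
If $v \in S_{1-i}$ has depth greater than $2$ and lies in two clusters, then
$v$ has at least $10$ neighbors in $S_i$.
\end{claim}

\begin{proof}[Proof of the claim]
Since $v$ was not moved, at its turn it formed a clique with eight vertices
on side $i$. These lie in $U_i$, so they remain on side $i$. Extend this
$9$-clique to a large clique $Q$, whose cluster has core $C$. Let $K'$ be
the other cluster containing $v$, with core $C'$. All vertices of $D = C'
\setminus Q$ are adjacent to $v$, so it suffices to show that two of them
were on side $i$ before the sweep. Recall that $|Q \cap C'| \leq 3$.

If $P(K') \neq \emptyset$, then exactly $p(K')$ vertices of $C'$ were on the
away side. So at least $7$ were on side $i$, and at least $4$ of these lie
in $D$.

Suppose that $P(K') = \emptyset$, so that only fixed vertices of $C'$ were
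on the away side. By (i), $D$ contains the entire intersection of $C'$ with
each core other than $C$ and $C'$, and it is disjoint from $C$. If $|C \cap
C'| \neq 1$, then the away vertices of $D$ outnumber the home vertices by at
most $2$, and $|D| \geq 5$. If $|C \cap C'| = 1$, then they do so by at most
$3$, and $|D| \geq 6$ because $|Q \cap C'| \leq 2$. Either way $D$ has two
home vertices.
\end{proof}

By the claim, every vertex of $S_{1-i}^{(1)}$ of depth greater than $2$ lies
in only one cluster. It is therefore not fixed, and it belongs to the union
$P$ of the sets $P(K)$ over the inner clusters with home side $i$. Any
$G$-edge between two such vertices is an edge of $H$, since each removed
edge has an end in two clusters. By induction on $t$, every vertex of
$S_{1-i}^{(t+1)}$ of depth greater than $t+2$ lies in $P^{(t)}$, where $P$
is peeled in $H$. Different $R$-components of $U_i$ are nonadjacent, so
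$P^{(L)} = \emptyset$.

Thus every vertex of $S_{1-i}^{(L+1)}$ is within distance $L+2$ of
$U_{1-i}$. Since $R = 2L+5$, each component of $G \restrict S_{1-i}^{(L+1)}$
lies within distance $L+2$ of a single $R$-component of $U_{1-i}$, and so it
is finite.
\end{proof}

To pass to larger degrees we remove an independent set meeting all
$(d-1)$-cliques. This is a Borel version of a reduction of Catlin and
Kostochka; see \cite[\S 1 and \S 2.1]{W} for the finite argument and its
history.

\begin{proof}[Proof of Theorem~\ref{thm:Borel}]
We use induction on $d$. By Lemma~\ref{lem:reduce} we may assume that $G$ is
reduced. The case $d = 17$ follows from Propositions~\ref{prop:partition}
and~\ref{prop:palettes}.

Let $d \geq 18$. Every $(d-1)$-clique is a large clique, and we consider
only the clusters of these cliques. They are pairwise disjoint, because
$2(d-1) - 3 > d+1$. Their cores have at least $d - 2 \geq 16$ vertices, and
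the edges between different cores form a graph of degree bounded by $2$. By
coloring its line graph, partition these edges into three Borel matchings.

We treat the matchings in turn, discarding some core vertices each time.
Consider the edges of the current matching with neither end discarded, as a
multigraph on the cores. Take a Borel partition $X = U_0 \sqcup U_1$ with
finite $3$-components, and split these edges according to which $U_i$
contains their least endpoint. Both resulting multigraphs have finite
components. Orienting them separately, we obtain an orientation in which the
in-degree and out-degree of each core differ by at most $2$. Discard the
head vertex of each edge. A core with $n$ remaining vertices keeps at least
$\lceil n/2 \rceil - 1$ of them. So after the three steps it has at least
$7$, $3$, and $1$ vertices respectively.

The surviving core vertices form a Borel independent set meeting every
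$(d-1)$-clique. Extend it to a Borel maximal independent set $I$. Then $G
\restrict (X \setminus I)$ has degree bounded by $d-1$ and no
$(d-1)$-clique. It has a Borel $(d-2)$-coloring by induction, and we use one
more color on $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:asi} and~\ref{thm:Borel}, there is a Borel
$(d-1)$-coloring on a $G$-invariant Borel set which is comeager or conull,
as required. Color its complement using Theorem~\ref{thm:BK} and
compactness.
\end{proof}

\section{Applications to group actions}

Let $\Gamma$ be a group with a finite symmetric generating set $S$ not
containing the identity. The Schreier graph of a free Borel action of
$\Gamma$ joins $x$ to $s \cdot x$ for $s \in S$. Its components are copies
of the Cayley graph $\Cay(\Gamma,S)$.

\begin{corollary}
Suppose that $|S| = d \geq 17$ and that $\Cay(\Gamma,S)$ has no $d$-clique.
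Let $G$ be the Schreier graph of a free Borel action of $\Gamma$ on a Polish
space.
\begin{enumerate}
\item $G$ has a Baire measurable $(d-1)$-coloring.
\item If $\Gamma$ is amenable and $\mu$ is an invariant Borel probability
measure, then $G$ has a $\mu$-measurable $(d-1)$-coloring. In particular,
$\Cay(\Gamma,S)$ has a random $(d-1)$-coloring which is a
$\Gamma$-equivariant factor of IID.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}. In (2), the graph is $\mu$-hyperfinite by the
theorem of Ornstein and Weiss~\cite{OW}. For the last statement, use the
free part of the Bernoulli shift on $[0,1]^\Gamma$.
\end{proof}

\section{The remaining cases}\label{sec:small}

Theorem~\ref{thm:main} fails for $d = 8$ even for finite graphs. Catlin's
example, a $5$-cycle with each vertex blown up to a triangle, is $8$-regular
and has clique number $6$. It needs $8$ colors because it has $15$ vertices
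and no independent set of size $3$.

We leave the eight degrees $9 \leq d \leq 16$ open. Our method needs two
disjoint palettes, each large enough for Theorem~\ref{thm:BK}, and $17 = 2
\cdot 8 + 1$ is the least degree that allows this. We also do not know
whether hyperfiniteness can be dropped from Theorem~\ref{thm:main}(2) for
degrees below Bernshteyn's threshold $d_0$.

\end{document}
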